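# The A-polynomial without holonomy perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using holonomy perturbations, Lin proved that a non-trivial null-homologous knot $K$ in a closed orientable irreducible 3-manifold $Y$ has non-trivial A-polynomial, unless some representation $\pi_1(Y)\to SU(2)$ sends $[K]$ to $-1$. We give a short proof that uses no perturbations. We adjoin two roots to the knot group, apply the Kronheimer–Mrowka existence theorem for $SO(3)$ representations of closed 3-manifolds, and examine three equations in $SU(2)$. The proof also removes the exceptional case and the irreducibility hypothesis, which answers a question of Lin.

## 1. Introduction

Let $K$ be a null-homologous knot in a closed, connected, orientable 3-manifold $Y$. We call $K$ *non-trivial* if it does not bound an embedded disc. Let $E$ be its exterior, $\mu$ a meridian, and $\lambda$ the longitude given by a Seifert surface. Intersection with that surface defines a homomorphism
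$$\operatorname{lk}\colon\pi_1(E)\to\mathbb Z,\qquad \operatorname{lk}(\mu)=1,\quad \operatorname{lk}(\lambda)=0 .$$

A pair $(m,l)\in(\mathbb C^*)^2$ determines a representation of $\pi_1(\partial E)$ by
$$\mu\mapsto\operatorname{diag}(m,m^{-1}),\qquad \lambda\mapsto\operatorname{diag}(l,l^{-1}).\tag{1}$$
Let $V_K\subset(\mathbb C^*)^2$ be the algebraic set of pairs whose character lies in the Zariski closure of the restrictions of the $SL(2,\mathbb C)$ characters of $\pi_1(E)$. The *A-polynomial* $A_K(m,l)$ is the product of the defining polynomials of the one-dimensional irreducible components of $V_K$ [CCGLS, Lin]. A trivial knot has $A_K=l-1$.

### Previous results

Dunfield–Garoufalidis [DG] and Boyer–Zhang [BZ] proved that $A_K\ne l-1$ for every non-trivial knot in $S^3$. They used Kronheimer and Mrowka's theorem on $SU(2)$ representations of Dehn surgeries [KM2], which is proved with holonomy perturbations. Collin [Co] gave a further proof by perturbations, with extensions to certain knots in homology spheres.

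For general ambient manifolds, the best result I know is Lin's.

**Lin's theorem** [Lin, Theorems 1.5 and 1.6]. *Let $K$ be a non-trivial null-homologous knot in a closed orientable irreducible 3-manifold $Y$. If $A_K=l-1$, then some homomorphism $\pi_1(Y)\to SU(2)$ sends $[K]$ to $-1$. In particular, $A_K\neq l-1$ if $K$ is null-homotopic.*

Lin asked whether $A_K\ne l-1$ for all such null-homologous knots [Lin, Question 1.7].

### What is new

**Theorem 1.** *Let $K$ be a non-trivial null-homologous knot in any closed, connected, orientable 3-manifold. There are infinitely many pairs $(m,l)\in U(1)^2$ with $l\ne1$ for which (1) extends to a homomorphism $\pi_1(E)\to SU(2)$. Consequently $A_K\neq l-1$.*

This implies Lin's theorem in full, since it shows that the case $A_K=l-1$ never occurs. It also answers his question, which to my knowledge was open.

Lin's proof doubles the knot exterior and introduces two holonomy perturbations of the Chern–Simons functional. It computes their critical points and builds two shears of the pillowcase that remove them all. This contradicts a non-vanishing theorem for perturbed functionals. Knots in a ball are treated separately by quoting [DG, BZ].

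The proof below replaces these steps with van Kampen's theorem and a short computation in $SU(2)$. It does not assume the case $Y=S^3$, so it also gives a new proof of that case. Gauge theory enters through one quoted theorem, and the case we need is the *zero-perturbation case* of the non-vanishing theorem that Lin quotes (see §4.1). That theorem supplies a single representation of a closed manifold. The passage to infinitely many boundary characters, for which perturbations were used before, is elementary here.

Two ideas are borrowed. The strategy of exhibiting infinitely many $SU(2)$ boundary characters comes from [DG, BZ]. Lidman, Pinzón-Caicedo and Zentner [LPZ] attached a Seifert piece to a knot exterior to obtain a closed irreducible manifold, in an argument using Floer's exact triangle.

## 2. Quoted results

**Theorem KM** (Kronheimer–Mrowka [KM1, Theorem 3]). *Let $M$ be a closed, orientable, irreducible 3-manifold, and let $v\in H^2(M;\mathbb Z/2)$. Then there is a homomorphism $\bar\rho\colon\pi_1(M)\to SO(3)$ with $w_2(\bar\rho)=v$.*

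Here *irreducible* means that every embedded sphere bounds a ball, so $S^1\times S^2$ is excluded. Recall that $w_2(\bar\rho)=0$ if and only if $\bar\rho$ lifts to $SU(2)$.

We also use the prime decomposition theorem and two textbook facts [H, Chapter 1].

* **(a)** A compact, connected, orientable Seifert fibred manifold with non-empty boundary is irreducible. Its boundary is incompressible unless it is a solid torus.
* **(b)** A union of irreducible 3-manifolds along incompressible boundary tori is irreducible.

## 3. The proof

Let $K$ be as in Theorem 1.

**Proposition 2.** *For every even $n\geq2$ there is a homomorphism $\rho\colon\pi_1(E)\to SU(2)$ such that $\rho(\lambda)\neq1$ and*
$$\rho(\lambda)^n=-1\qquad\text{or}\qquad\rho(\mu)^n=\rho(\lambda)^{-1}.$$

*Proof.* By prime decomposition, $E=N\# Z$, where $Z$ is closed and $N$ is irreducible with $\partial N=\partial E$. The group $\pi_1(E)=\pi_1(N)*\pi_1(Z)$ retracts onto $\pi_1(N)$, so it suffices to construct $\rho$ on $\pi_1(N)$.

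The torus $\partial N$ is incompressible. Indeed, the boundary of a compressing disc would be killed by $\operatorname{lk}$, so it would be $\lambda^{\pm1}$, and $K$ would be trivial.

**Step 1: adjoin two roots.** Let $P$ be a pair of pants. Its fundamental group is free on $u,x$, where the three boundary loops are $u$, $x$ and $ux$. Let $h$ be the class of the circle factor in $P\times S^1$. Dehn fill the torus $x\times S^1$ along the slope $x^nh^{-1}$.

The result is a cable space $C$. It is Seifert fibred over an annulus, with regular fibre $h$ and one exceptional fibre of order $n$, and
$$\pi_1(C)=\langle u,x,h\mid [u,h]=1,\ x^n=h\rangle .$$
Its two boundary tori have bases $(h,u)$ and $(h,ux)$.

Let $Q$ be an orientable manifold whose boundary is a torus with basis $(a,b)$. Glue $C$ to $Q$ by identifying $(h,u)$ with $(a,b)$. The result is orientable, because the gluing surface is connected. By van Kampen's theorem, its group is $\langle\pi_1(Q),x\mid x^n=a\rangle$. Its boundary torus has basis $(a,bx)$.

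Apply this operation to $N$ with $(a,b)=(\lambda,\mu)$. Then apply it to the result with $(a,b)=(\mu x,\lambda)$, calling the second root $y$. We obtain a manifold $W$ with
$$\pi_1(W)=\langle\,\pi_1(N),\,x,\,y\mid x^n=\lambda,\ \ y^n=\mu x\,\rangle ,$$
whose boundary torus has basis $(y^n,\lambda y)$. Let $M$ be the closed manifold obtained by Dehn filling $W$ along the primitive class
$$\sigma=(\lambda y)^n\,y^{-n}.$$

The slope $\sigma$ meets the fibre $y^n$ of the second cable space $n$ times. That cable space and the filling solid torus therefore form a manifold $D$ that is Seifert fibred over a disc with two exceptional fibres of order $n$. It is not a solid torus, since $\pi_1(D)$ surjects onto $\mathbb Z/n*\mathbb Z/n$. By (a) and (b), $M=N\cup C\cup D$ is irreducible.

**Step 2: apply Theorem KM.** Define $\varphi\colon\pi_1(W)\to\mathbb Z$ by
$$\varphi|_{\pi_1(N)}=n\cdot\operatorname{lk},\qquad\varphi(x)=0,\qquad\varphi(y)=1 .$$
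This respects both relations and kills $\sigma$, so it descends to $\pi_1(M)$.

Since $(\sigma,\lambda y)$ is a basis of $\pi_1(\partial W)$, the core $\omega$ of the filling solid torus, suitably oriented, is homotopic to $\lambda y$. Thus $\varphi(\omega)=1$, and the Poincaré dual $v\in H^2(M;\mathbb Z/2)$ of $\omega$ is non-zero. It restricts to zero on $W$, which is disjoint from $\omega$.

Theorem KM gives $\bar\rho\colon\pi_1(M)\to SO(3)$ with $w_2(\bar\rho)=v$. Over $W$ it lifts to $\rho\colon\pi_1(W)\to SU(2)$, and $\rho(\sigma)=\pm1$. If $\rho(\sigma)$ were $1$, then $\rho$ would descend to a lift over $M$, contradicting $v\neq0$. Hence $\rho(\sigma)=-1$.

**Step 3: compute in $SU(2)$.** Write $\mu,\lambda,x,y$ also for their images under $\rho$. Then
$$x^n=\lambda,\qquad y^n=\mu x,\qquad(\lambda y)^n=-y^n.\tag{2}$$
The third equation shows that $\lambda\neq1$. Since $\lambda$ commutes with $\mu$ and with $x$, it commutes with $y^n$. There are two cases.

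* If $y^n\neq\pm1$, its centralizer in $SU(2)$ is a circle, which contains both $\lambda$ and $y$. So $\lambda$ and $y$ commute, and the third equation gives $\lambda^n=-1$.
* If $y^n=\pm1$, the second equation gives $x=\pm\mu^{-1}$. Since $n$ is even, the first equation gives $\lambda=\mu^{-n}$.

The restriction of $\rho$ to $\pi_1(N)$ is the required representation. ∎

**Proof of Theorem 1.** For each $k\geq2$, apply Proposition 2 with $n=k!$. Conjugate the representation so that the commuting matrices $\rho(\mu)$ and $\rho(\lambda)$ are diagonal. This gives a pair $(m_k,l_k)\in V_K\cap U(1)^2$ with $l_k\neq1$ and
$$l_k^{\,k!}=-1\qquad\text{or}\qquad m_k^{\,k!}=l_k^{-1}.$$

For fixed $z\in\mathbb C^*$ and $c\neq1$, the equation $z^{k!}=c$ holds for only finitely many $k$. Indeed, if $z$ is a root of unity, then $z^{k!}=1$ for all large $k$. Otherwise the powers of $z$ are distinct. Hence each pair occurs only finitely often in the sequence $(m_k,l_k)$, and the sequence takes infinitely many values.

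Suppose that $A_K=l-1$. Then $\{l=1\}$ is an irreducible component of $V_K$, so $V_K$ is not the whole irreducible surface $(\mathbb C^*)^2$. Since $\{l=1\}$ is its only one-dimensional component, $V_K\setminus\{l=1\}$ is finite. This contradicts the previous paragraph. ∎

## 4. Complements

Neither of the following is needed for the proof above.

### 4.1. The gauge theory needed is a special case of Lin's input

Lin quotes from Gabai and Kronheimer–Mrowka the following statement [Lin, Corollary 2.7]. Suppose that $M$ is irreducible, $b_1(M)>0$, and $H_2(M;\mathbb Z)$ is not generated by embedded spheres and tori. Then every holonomy perturbation of the Chern–Simons functional, on a $U(2)$ bundle with non-torsion $c_1$, has a critical point.

Take $c_1$ dual to $\omega$ and take the zero perturbation. A critical point is then a flat connection, and its holonomy is the representation $\bar\rho$ of Step 2.

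Our manifolds satisfy the extra hypothesis on $H_2$ when $n\ge4$, and Theorem 1 uses only large $n$. To check it, note that spheres in $M$ are null-homologous. A homologically non-trivial embedded torus is therefore incompressible. It can be isotoped so that its intersection with $D$ consists of vertical or horizontal annuli and tori [H, §1.2]. None is horizontal, because the base orbifold of $D$ has Euler characteristic $2/n-1<0$. So every embedded torus has intersection number zero with the fibre $y^n$. The class dual to $\varphi$ has intersection number $n$ with that fibre, so it is not in the span of tori.

### 4.2. For null-homotopic knots, one root suffices

**Proposition 3.** *Let $K$ be a non-trivial null-homotopic knot in a closed, connected, orientable 3-manifold $Y$. For every $n\ge2$ there is a homomorphism $\rho\colon\pi_1(E)\to SU(2)$ with $\rho(\lambda)^n=-1$.*

*Proof.* In Step 1, omit the first cable space and attach the second with $(a,b)=(\mu,\lambda)$. Steps 1 and 2 then go through with $x$ deleted. In place of (2) we obtain
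$$y^n=\mu,\qquad(\lambda y)^n=-y^n,$$
so again $\rho(\lambda)\neq1$. Pull $\rho$ back from $\pi_1(N)$ to $\pi_1(E)$.

If $\rho(\mu)=\pm1$, then $\rho$ or $(-1)^{\operatorname{lk}}\rho$ kills $\mu$ and descends to $\pi_1(Y)$. It sends $[K]=1$ to $\rho(\lambda)\ne1$, which is impossible. So the first case of Step 3 applies, and $\rho(\lambda)^n=-1$. ∎

Taking $n=2^k$ shows that $l$ takes infinitely many values on $V_K$. Since $\dim V_K\le1$ [DG, §2], the polynomial $A_K$ cannot depend on $l$ alone. This extends Boden's theorem $\deg_mA_K>0$ [Bo] from knots in $S^3$ to all non-trivial null-homotopic knots.

Apart from his main theorems, Lin also shows that for a non-trivial knot in $S^3$, *every* $l\in U(1)$ occurs in a zero of $A_K$ on the unit torus [Lin, Theorem 1.8]. That separate statement is not reproved here.

## References

[Bo] H. U. Boden, *Nontriviality of the M-degree of the A-polynomial*, Proc. Amer. Math. Soc. 142 (2014), 2173–2177.

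[BZ] S. Boyer and X. Zhang, *Every nontrivial knot in $S^3$ has nontrivial A-polynomial*, Proc. Amer. Math. Soc. 133 (2005), 2813–2815.

[CCGLS] D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994), 47–84.

[Co] O. Collin, *Gauge theory and the A-polynomial*, J. Math. Sci. Univ. Tokyo 12 (2005), 105–110.

[DG] N. M. Dunfield and S. Garoufalidis, *Non-triviality of the A-polynomial for knots in $S^3$*, Algebr. Geom. Topol. 4 (2004), 1145–1153.

[H] A. Hatcher, *Notes on Basic 3-Manifold Topology*, lecture notes, Cornell University.

[KM1] P. B. Kronheimer and T. S. Mrowka, *Witten's conjecture and Property P*, Geom. Topol. 8 (2004), 295–310.

[KM2] P. B. Kronheimer and T. S. Mrowka, *Dehn surgery, the fundamental group and SU(2)*, Math. Res. Lett. 11 (2004), 741–754.

[Lin] J. Lin, *The A-polynomial and holonomy perturbations*, arXiv:1304.7232.

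[LPZ] T. Lidman, J. Pinzón-Caicedo and R. Zentner, *Toroidal integer homology three-spheres have irreducible SU(2)-representations*, J. Topol. 16 (2023); arXiv:2101.02621.
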